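\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The optimal range for singular anisotropic equations]{The optimal range of exponents for singular anisotropic elliptic equations with gradient-dependent lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal range of exponents in the existence theorems of Brandolini and C\^irstea for Dirichlet problems
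$\A u+\Phi(x,u,\nabla u)=\Psi(u,\nabla u)+\B u+f$. Here $\A$ is modelled on the anisotropic Laplacian with exponents $p_1\le\dots\le p_N$, the absorption $\Phi$ on $(\fa_0+\sum_j\fa_j|\partial_ju|^{p_j})|u|^{m-2}u$, and
$\Psi=\sum_j|u|^{\theta_j-2}u\,|\partial_ju|^{q_j}$ may be singular. When all $\fa_j$ are positive, the threshold for solvability with arbitrary $f\in L^1$ is
$m=\max_j\{\theta_j-p_N(1-q_j/p_j)\}$. Solutions exist above it and, for the model problem, also at it. Below it, they fail to exist for an admissible operator $\B$. We also find the threshold for $f=0$ when some $\fa_j$ vanish. If $(p_j,q_j,\theta_j)=(p,q,\theta)$ and $\fa_j>0$ for all $j$, the model problem with $\B=0$ has a non-negative solution for every non-negative $f\in L^1$ if and only if $\theta+q\le m+p$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Brandolini and C\^irstea \cite{BC} studied anisotropic Dirichlet problems in which an absorption term with natural growth in the gradient competes with a possibly singular, gradient-dependent source. They obtained solutions provided that the exponent $m$ of the absorption is large enough. In this paper we enlarge their range of exponents and prove that the new range is optimal for the class of problems they consider.

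Throughout, $\Omega\subset\R^N$ ($N\ge2$) is a non-empty bounded open set, with no regularity required, and
\begin{equation}\label{pj}
1<p_1\le\dots\le p_N<\infty,\qquad p:=\frac{N}{\sum_{j=1}^N1/p_j}<N .
\end{equation}
We write $W$ for $W_0^{1,\overrightarrow p}(\Omega)$, the completion of $C_c^\infty(\Omega)$ in the norm $\|u\|=\sum_j\|\partial_ju\|_{L^{p_j}(\Omega)}$, and $W'$ for its dual. The space $W$ embeds continuously in $L^{p^*}(\Omega)$, where $p^*=Np/(N-p)$, and compactly in $L^s(\Omega)$ for $1\le s<p^*$.

We begin with the model problem. Let $\A_0u=-\sum_j\partial_j(|\partial_ju|^{p_j-2}\partial_ju)$ and
\begin{align}
\Phi_0(t,\xi)&=\Big(\fa_0+\sum_{j=1}^N\fa_j|\xi_j|^{p_j}\Big)|t|^{m-2}t, && m>1,\quad \fa_0>0,\quad \fa_j\ge0,\label{phi0}\\
\Psi(t,\xi)&=\sum_{j=1}^N|t|^{\theta_j-2}t\,|\xi_j|^{q_j}, && \theta_j>0,\quad 0\le q_j<p_j,\label{psi}
\end{align}
with the conventions $\Psi(0,\xi)=0$ and $|\xi_j|^0=1$. Given $h\in W'$ and $f\in L^1(\Omega)$, consider
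\begin{equation}\label{model}
\A_0u+\Phi_0(u,\nabla u)=\Psi(u,\nabla u)+h+f\ \text{ in }\Omega,\qquad u\in W,\quad \Phi_0(u,\nabla u)\in L^1(\Omega).
\end{equation}
Solutions are understood as in \cite{BC}; see Definition~\ref{def}. We treat two cases, which overlap.

\smallskip
\textbf{Case 1:} $\theta_j>1$ for all $j$. The data and the solutions may change sign.

\textbf{Case 2:} the $\theta_j>0$ are arbitrary. The data are non-negative, and by a solution we mean a non-negative solution.
\smallskip

For $1\le j\le N$, put $m_j=m$ if $\fa_j>0$ and $m_j=0$ if $\fa_j=0$. Our results depend on two numbers:
\begin{equation}\label{rk}
\rho:=\max_{1\le j\le N}\rho_j,\ \text{ where }\ \rho_j:=\frac{\theta_jp_j-m_jq_j}{p_j-q_j},\qquad\text{and}\qquad
\kappa:=\max\Big\{m,\ \max_{1\le j\le N}(m_j+p_j)\Big\}.
\end{equation}
The hypothesis on $m$ in \cite{BC} is equivalent to
\begin{equation}\label{old}
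\rho<\max\{m,p\};
\end{equation}
see its reformulation in \cite[Section 1.1]{BC2}. We show that the true threshold is $\rho=\kappa$. Note that $\kappa>\max\{m,p\}$ as soon as $\fa_j>0$ for one $j\ge1$, or $p_N>\max\{m,p\}$. If all $\fa_j$ are positive, then $\kappa=m+p_N$ and
\begin{equation}\label{tj}
\rho_j\le\kappa\iff m\ge\ft_j:=\theta_j-p_N\Big(1-\frac{q_j}{p_j}\Big).
\end{equation}

For the model problem we obtain the following.

\begin{theorem}\label{thm-model}
Let \eqref{pj}--\eqref{psi} hold and let $\min_{1\le j\le N}\fa_j>0$.
\begin{enumerate}
\item[(i)] Let $m\ge\max_j\ft_j$. In Case~1, problem \eqref{model} has a solution for all $h\in W'$ and $f\in L^1(\Omega)$. In Case~2, it has a non-negative solution for all non-negative $h\in W'$ and $f\in L^1(\Omega)$.
\item[(ii)] Suppose that $m<\min_j\ft_j$, or that $m<\ft_j$ for some $j$ with $q_j=0$. Then there is a non-negative $f\in L^1(\Omega)\cap W'$ such that \eqref{model} with $h=0$ has no non-negative solution.
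\end{enumerate}
\end{theorem}

Thus, if the $\ft_j$ coincide or all $q_j$ vanish, the condition $m\ge\max_j\ft_j$ is necessary and sufficient for solvability with all non-negative data. For example, let $p_j=p$, $q_j=q$, $\theta_j=\theta$ for all $j$, and let $m\ge p$. Then \eqref{old} reads $\theta<m$, whereas the exact condition is $\theta+q\le m+p$.

\subsection{A brief history of the problem}
Isotropic equations with an absorption term of natural growth were solved by Bensoussan, Boccardo and Murat \cite{BBM} for data in the dual space, and by Boccardo and Gallou\"et \cite{BG} for $L^1$ data. The anisotropic theory with an operator $\B$ and with $\Psi=0$ is due to Brandolini and C\^irstea \cite{BC1}. They added $\Psi$ in \cite{BC}, and in \cite{BC2} they proved boundedness of solutions of the model problem, again under \eqref{old}.

More is known about isotropic equations whose source does not depend on the gradient. Orsina and Puel \cite{OP} studied positive solutions of equations combining a quadratic gradient term with a semilinear term. Andreu, Boccardo, Orsina and Segura de Le\'on \cite{ABOS} obtained global solutions of
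$u_t-\Delta u+|u|^{m-2}u|\nabla u|^2=|u|^{\theta-2}u$ when $\theta<m+2$. The analogous range occurs in the work of Boccardo, Orsina and Porzio \cite{BOP} on elliptic and parabolic problems with a singular quadratic absorption. So, for $p_j=2$ and $q_j=0$, the exponent $m+2$ and the use of the gradient absorption to control a higher power of $u$ are not new. Abdellaoui, Peral and Primo \cite{APP}, and Perrotta and Primo \cite{PP} for the $p$-Laplacian, showed that a first order absorption can remove resonance. Our result at $\rho=\kappa$ is a phenomenon of that kind. The role of $p_N$ in anisotropic embeddings, through a Poincar\'e inequality in one direction, was pointed out by Fragal\`a, Gazzola and Kawohl \cite{FGK}.

We know of no earlier existence theorem for the class of problems in \cite{BC} beyond \eqref{old}, and of no earlier result on the optimal range for that class.

\subsection{The general problem}
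We work in the framework of \cite{BC} and consider
\begin{equation}\label{eq}
\A u+\Phi(x,u,\nabla u)+\Theta(x,u,\nabla u)=\Psi(u,\nabla u)+\B u+f\ \text{ in }\Omega,\qquad u\in W,
\end{equation}
where $\A u=-\sum_j\partial_jA_j(x,u,\nabla u)$. The functions $\bA=(A_1,\dots,A_N)$, $\Phi$ and $\Theta$ are of Carath\'eodory type. For a.e. $x$, all $t$ and all $\xi\ne\widehat\xi$, they satisfy
\begin{equation}\label{ellip}
\begin{gathered}
\bA(x,t,\xi)\cdot\xi\ge\nu_0\sum_l|\xi_l|^{p_l},\qquad
\big(\bA(x,t,\xi)-\bA(x,t,\widehat\xi)\big)\cdot(\xi-\widehat\xi)>0,\\
|A_j(x,t,\xi)|\le\nu\Big[\eta_j(x)+|t|^{p^*/p_j'}+\Big(\sum_l|\xi_l|^{p_l}\Big)^{1/p_j'}\Big],
\end{gathered}
\end{equation}
\begin{equation}\label{cond}
|\Theta|\le C_\Theta,\qquad t\,\Phi(x,t,\xi)\ge0,\qquad
|\Phi_0(t,\xi)|\le|\Phi(x,t,\xi)|\le\phi(|t|)\Big(\sum_l|\xi_l|^{p_l}+c(x)\Big).
\end{equation}
Here $\nu_0,\nu,C_\Theta>0$, the functions $\eta_j\in L^{p_j'}(\Omega)$ and $c\in L^1(\Omega)$ are non-negative, and $\phi$ is continuous and non-decreasing. By continuity, these conditions force $\bA(x,t,0)=0$ and $\Phi(x,0,\xi)=0$.

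Let $E(u)=\sum_j\int_\Omega|\partial_ju|^{p_j}\,dx$, and let $T_k$ be the truncation at height $k$. The operator $\B:W\to W'$ maps bounded sets to bounded sets. We use the following properties, where $\varepsilon\in(0,1)$.
\begin{itemize}
\item[$(P_1)$] $\langle(1-\varepsilon)\A u-\B u,u\rangle/\|u\|\to\infty$ as $\|u\|\to\infty$.
\item[$(P_2)$] $\langle\B u_n,v_n\rangle\to\langle\B u,v\rangle$ whenever $u_n\rightharpoonup u$ and $v_n\rightharpoonup v$ in $W$.
\item[$(P_3)$] For each $k>0$, $(1-\varepsilon)\nu_0E(u)-\langle\B u,T_k(u)\rangle\to\infty$ as $\|u\|\to\infty$.
\item[$(P_4)$] For each $\delta>0$ there is $C_\delta$ with $|\langle\B u,v\rangle|\le\delta\big(E(u)+E(v)\big)+C_\delta$ for all $u,v\in W$.
\end{itemize}
As in \cite{BC}, the class $\mathfrak{BC}((1-\varepsilon)\A)$ is defined by $(P_1)$ and $(P_2)$, and $\mathfrak{BC}_+((1-\varepsilon)\A)$ by $(P_1)$--$(P_3)$. We call $\B$ \emph{sublinear} if it satisfies $(P_2)$ and $(P_4)$. A sublinear operator lies in both classes for every $\varepsilon\in(0,1)$. Every constant operator $\B u=h$ is sublinear.

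In Case 2, ``non-negative data'' means that $f\ge0$, $\Theta\le0$ and
\begin{equation}\label{sign}
\langle\B v,v^-\rangle\ge0,\qquad \langle\B w,z\rangle\ge-\int_\Omega g_w\,z\,dx
\end{equation}
for all $v\in W$, $0\le w\in W$ and $0\le z\in W\cap L^\infty(\Omega)$. Here $g_w\in L^1(\Omega)$ is some function, depending on $w$, that vanishes a.e. on $\{w=0\}$. The assumption made in \cite{BC} is the special case $g_w=0$.

\begin{defi}\label{def}
A \emph{solution} of \eqref{eq} is a function $u\in W$ such that $\Phi(x,u,\nabla u)\in L^1(\Omega)$ and, for every $v\in W\cap L^\infty(\Omega)$, we have $\Psi(u,\nabla u)\,v\in L^1(\Omega)$ and
\begin{equation}\label{weak}
\langle\A u,v\rangle+\int_\Omega(\Phi+\Theta)(x,u,\nabla u)\,v\,dx=\int_\Omega\big(\Psi(u,\nabla u)+f\big)v\,dx+\langle\B u,v\rangle .
\end{equation}
\end{defi}

From now on, \eqref{pj}--\eqref{psi}, \eqref{ellip} and \eqref{cond} are in force. The first two results are Theorems~1.3 and~1.4 of \cite{BC} with \eqref{old} replaced by $\rho<\kappa$.

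\begin{theorem}\label{thmA}
Let $\rho<\kappa$, $f=0$ and $\B\in\mathfrak{BC}((1-\varepsilon)\A)$ for some $\varepsilon\in(0,1)$. In Case~1 or Case~2, problem \eqref{eq} has a solution $u\in W\cap L^\kappa(\Omega)$. Moreover, $\Phi(x,u,\nabla u)\,u$ and $\Psi(u,\nabla u)\,u$ are integrable, and \eqref{weak} holds for $v=u$.
\end{theorem}

\begin{theorem}\label{thmB}
Let $\rho<\kappa$, $\min_{1\le j\le N}\fa_j>0$, $f\in L^1(\Omega)$ and $\B\in\mathfrak{BC}_+((1-\varepsilon)\A)$ for some $\varepsilon\in(0,1)$. In Case~1 or Case~2, problem \eqref{eq} has a solution.
\end{theorem}

The next result reaches the threshold itself, with no smallness condition on $\Omega$ or on the data.

\begin{theorem}\label{thmC}
Let $\rho\le\kappa$, and suppose that $\kappa=m+p_i$ for some $i$ with $\fa_i>0$ (this is automatic if $\fa_N>0$). Let $\B$ be sublinear, and let the growth condition in \eqref{ellip} hold with $\min\{p^*,p_N\}$ in place of $p^*$. Assume Case~1 or Case~2.
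\begin{enumerate}
\item[(i)] If $f=0$, the conclusions of Theorem~\ref{thmA} hold.
\item[(ii)] If $\min_{1\le j\le N}\fa_j>0$, then \eqref{eq} has a solution for every $f\in L^1(\Omega)$ (non-negative in Case~2).
\end{enumerate}
\end{theorem}

Beyond the threshold, existence fails. It is enough that $\rho_j>\kappa$ for a single index $j$.

\begin{theorem}\label{thmD}
Let $\rho_j>\kappa$ for some $j$, and let $\A=\A_0$, $\Theta=0$. There is an operator $\B$, which satisfies \eqref{sign} and belongs to $\mathfrak{BC}((1-\varepsilon)\A_0)$ for every $\varepsilon\in(0,1)$, with the following properties.
\begin{enumerate}
\item[(i)] For $\Phi=\Phi_0$ and any $0\le f\in L^1(\Omega)$, problem \eqref{eq} has no non-negative solution.
\item[(ii)] In Case~1, let $\Phi(t,\xi)=\Phi_0(t,\xi)+\Psi(\min\{t,0\},\xi)$, which satisfies \eqref{cond}. Then, for any $0\le f\in L^1(\Omega)$, problem \eqref{eq} has no solution at all.
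\item[(iii)] If $\fa_j>0$ or $\kappa=p_N$, then $\B$ is sublinear and \eqref{sign} holds with $g_w=0$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thmC} and~\ref{thmD} together give a characterization.

\begin{cor}
Let $\min_{1\le j\le N}\fa_j>0$, $\A=\A_0$, $\Phi=\Phi_0$ and $\Theta=0$. Problem \eqref{eq} has a non-negative solution for every $0\le f\in L^1(\Omega)$ and every sublinear $\B$ satisfying \eqref{sign} if and only if $m\ge\max_j\ft_j$.
\end{cor}

Examples~\ref{ex1} and~\ref{ex2} show that Theorems~\ref{thmA} and~\ref{thmB} are false in general for $\rho=\kappa$. We leave two questions about the model problem open. In the range $\min_j\ft_j\le m<\max_j\ft_j$, outside Theorem~\ref{thm-model}(ii), our counterexample needs an operator $\B$ that depends on $u$, and we do not decide whether fixed data suffice. Also, Theorem~\ref{thm-model}(ii) does not exclude solutions of \eqref{model} that take negative values.

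\subsection{Notation}
We put $T_k(t)=\max\{-k,\min\{t,k\}\}$, $G_k(t)=t-T_k(t)$, $t^\pm=\max\{\pm t,0\}$ and $r'=r/(r-1)$. We abbreviate $\Phi(x,u,\nabla u)$ to $\Phi(u)$, and likewise for the other nonlinearities. Integrals with no domain indicated are over $\Omega$. The letter $C$ denotes positive constants that may change from line to line. We freely use the chain rule in $W$ and the fact that a bounded sequence in $W$ which converges a.e. also converges weakly.

\subsection{Strategy for the proofs}
Young's inequality bounds $u\Psi(u)$ by a small multiple of the energy density plus $C(1+|u|^{\rho^+})$. A Poincar\'e inequality in one direction, applied to a power of $u$, shows that the energy controls $\int|u|^\kappa$. This settles the estimates for $\rho<\kappa$. At $\rho=\kappa$ the two terms have the same homogeneity, and the relevant embedding need not be compact. We then insert the weight $e^{\lambda x_i}$ in the test functions. For large $\lambda$ the weighted Poincar\'e constant is as small as we wish, while the error caused by the weight is of lower order. The passage to the limit uses the methods of \cite{BMP,BG,BC1,BC}, and we include the details.

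For non-existence we use a weak form of the sweeping principle of McNabb \cite{McN} and Serrin. A non-negative solution must lie above every member of a continuous family of strict subsolutions that starts from zero. The main task is to construct families that rise without bound while the data stay admissible.

\subsection{Structure of the paper}
Section~\ref{s2} introduces the approximate problems and states two propositions on their solutions. The existence theorems are deduced in Section~\ref{s3}, and the propositions are proved in Sections~\ref{s4} and~\ref{s5}. Section~\ref{s6} contains the sweeping lemma and the two examples. Theorem~\ref{thm-model}(ii) is proved in Section~\ref{s7} and Theorem~\ref{thmD} in Section~\ref{s8}. Two elementary inequalities are in the Appendix.

\section{Approximate problems}\label{s2}

We speak of \emph{Setting A} under the hypotheses of Theorem~\ref{thmA} or Theorem~\ref{thmC}(i), and of \emph{Setting B} under those of Theorem~\ref{thmB} or Theorem~\ref{thmC}(ii).

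\subsection{Setting up the approximation}
For $n\ge1$, let $f_n=T_n(f)$ and
\[
\Psi_n(t,\xi)=T_n(\Psi(t,\xi))\ \text{ in Case 1},\qquad
\Psi_n(t,\xi)=\min\{1,nt^+\}\,T_n(\Psi(t,\xi))\ \text{ in Case 2}.
\]
Each $\Psi_n$ is bounded and continuous, $t\Psi_n\ge0$ and $|\Psi_n|\le|\Psi|$.

\subsection{Existence of approximate solutions}
We use the following result \cite[Theorem 1.3(i)]{BC1}. Assume \eqref{pj}, \eqref{ellip} and \eqref{cond}, and let $\B$ be a bounded operator that satisfies $(P_2)$, and $(P_1)$ with $\varepsilon=0$. Then \eqref{eq} with $\Psi$ and $f$ replaced by $0$ has a solution $u$ such that $\Phi(u)u\in L^1(\Omega)$.

\begin{lemma}
In either setting, for each $n$ there is $u_n\in W$ such that $\Phi(u_n)u_n\in L^1(\Omega)$ and
\begin{equation}\label{app}
\langle\A u_n,v\rangle+\int\Phi(u_n)v=\int\big(\Psi_n(u_n)+f_n-\Theta(u_n)\big)v+\langle\B u_n,v\rangle
\end{equation}
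for every $v\in W$ with $|v|\le C(1+|u_n|)$ for some $C$. In Case~2 we have $u_n\ge0$.
\end{lemma}

\begin{proof}
Apply the quoted result with the bounded function $\Theta-\Psi_n-f_n$ in place of $\Theta$. This gives \eqref{app} for bounded $v$. For the other $v$, test with $T_l(v)$ and let $l\to\infty$, using dominated convergence. In Case~2 take $v=-u_n^-$. The left side of \eqref{app} is at least $\nu_0E(u_n^-)$, and the right side is non-positive by the sign conditions. Hence $u_n^-=0$.
\end{proof}

\subsection{Estimates and strong convergence}

\begin{prop}\label{est}
In either setting, the following hold.
\begin{enumerate}
\item[(a)] The sequence $\{u_n\}$ is bounded in $W$ and in $L^{\kappa-1}(\Omega)$. In Setting~A, also
\begin{equation}\label{estA}
\int\big(|u_n|^\kappa+\Phi(u_n)u_n+\Psi(u_n)u_n\big)\le C .
\end{equation}
\item[(b)] Along a subsequence, $u_n\rightharpoonup u$ in $W$, $u_n\to u$ a.e., and
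\begin{equation}\label{tail}
\lim_{L\to\infty}\ \limsup_{n\to\infty}\int_{\{|u_n|>L\}}\big(|\Phi(u_n)|+|\Psi(u_n)|\big)=0 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{prop}\label{conv}
Along a further subsequence, $\nabla u_n\to\nabla u$ a.e. and $T_k(u_n)\to T_k(u)$ strongly in $W$ for every integer $k\ge1$.
\end{prop}

\section{Proof of the existence theorems completed}\label{s3}

We assume Propositions~\ref{est} and~\ref{conv} and show that $u$ is a solution. The sequence $A_j(u_n)$ is bounded in $L^{p_j'}(\Omega)$ and converges a.e., so it converges weakly to $A_j(u)$. For each integer $L$, the functions $\Phi(u_n)\chi_{\{|u_n|\le L\}}$ are equi-integrable, by \eqref{cond} and Proposition~\ref{conv}. By \eqref{tail} and Vitali's theorem, $\Phi(u_n)\to\Phi(u)$ in $L^1(\Omega)$. Using $(P_2)$ in \eqref{app}, we find for $v\in W\cap L^\infty(\Omega)$ that
\[
\lim_{n\to\infty}\int\Psi_n(u_n)v=S(v):=\langle\A u,v\rangle+\int\big(\Phi(u)+\Theta(u)-f\big)v-\langle\B u,v\rangle .
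\]
It remains to prove that $\Psi(u)v$ is integrable and $S(v)=\int\Psi(u)v$.

\subsection{Case 1}
On $\{|u_n|\le L\}$ we have $|\Psi_n(u_n)|\le C_L\sum_j|\partial_ju_n|^{q_j}$. The right side is equi-integrable because $q_j<p_j$. Hence \eqref{tail} and Vitali's theorem give $\Psi_n(u_n)\to\Psi(u)$ in $L^1(\Omega)$.

\subsection{Case 2}
We follow \cite[Section 3.2]{BC}. We may assume $v\ge0$. For $\sigma>0$ let $Z_\sigma(t)=\min\{1,(2-t/\sigma)^+\}$. Since $1-Z_\sigma$ vanishes on $[0,\sigma]$, the argument of Case~1 shows that
\[
(1-Z_\sigma(u_n))\Psi_n(u_n)\to(1-Z_\sigma(u))\Psi(u)\quad\text{in }L^1(\Omega).
\]
Test \eqref{app} with $Z_\sigma(u_n)v$. Since $Z_\sigma'\le0$, $\Theta\le0$ and $f_n\ge0$,
\[
0\le\int Z_\sigma(u_n)\Psi_n(u_n)v\le\int Z_\sigma(u_n)\big(\bA(u_n)\cdot\nabla v+\Phi(u_n)v\big)-\langle\B u_n,Z_\sigma(u_n)v\rangle .
\]
We have $Z_\sigma(u_n)v\rightharpoonup Z_\sigma(u)v$ in $W$. Letting $n\to\infty$ and using $(P_2)$ and \eqref{sign}, we get
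\[
0\le S(v)-\int(1-Z_\sigma(u))\Psi(u)v\le\int Z_\sigma(u)\big(\bA(u)\cdot\nabla v+\Phi(u)v+g_uv\big).
\]
As $\sigma\to0$, the right side tends to an integral over $\{u=0\}$. On this set $\nabla u$, $\bA(u)$, $\Phi(u)$ and $g_u$ vanish a.e., so the limit is $0$. Monotone convergence now gives $\int\Psi(u)v=S(v)<\infty$.

\smallskip
Thus $u$ is a solution in both cases. In Setting~A, Fatou's lemma and \eqref{estA} show that $|u|^\kappa$, $\Phi(u)u$ and $\Psi(u)u$ are integrable. Testing with $T_l(u)$ and letting $l\to\infty$ gives \eqref{weak} for $v=u$. This proves Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC}. Theorem~\ref{thm-model}(i) is Theorem~\ref{thmC}(ii) for $\A=\A_0$, $\Phi=\Phi_0$, $\Theta=0$ and $\B u=h$. \qed

\section{Proof of Proposition~\ref{est}}\label{s4}

In Setting~A let $T(t)=t$. In Setting~B let $T=T_k$, where $k\ge1$ is fixed so that $k^m\min_{j\ge1}\fa_j\ge2\nu_0$. Put
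\[
e_n=\nu_0\sum_j|\partial_ju_n|^{p_j}+\tfrac12\Phi(u_n)T(u_n)\in L^1(\Omega).
\]
By \eqref{ellip}, \eqref{cond} and the choice of $k$,
\begin{equation}\label{lower}
\bA(u_n)\cdot\nabla T(u_n)+\Phi(u_n)T(u_n)\ge e_n\quad\text{a.e. in }\Omega .
\end{equation}
Whenever $\kappa=m+p_i$ with $\fa_i>0$, we write $\omega=e^{\lambda x_i}$ for $\lambda>0$. In Setting~B we take $i=N$. For fixed $\lambda$, the weight $\omega$ is bounded above and below on $\Omega$ by positive constants.

\begin{lemma}\label{key}
There is a constant $C_0$, independent of $n$, $\lambda$, $L$ and $D$, with the following properties.
\begin{enumerate}
\item[(a)] In Setting~B, for every $L>0$ and every measurable $D\subset\Omega$,
\[
\int_D\omega|u_n|^{\kappa-1}\le C_0\lambda^{-p_N}\int_{\{|u_n|>L\}}\omega|\Phi(u_n)|+2^\kappa L^{\kappa-1}\int_D\omega .
\]
\item[(b)] If $\kappa=m+p_i$ with $\fa_i>0$, then
$\int\omega|u_n|^{\kappa-1}|T(u_n)|\le C_0\lambda^{-p_i}\int\omega\,e_n+C_\lambda$.
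\item[(c)] In all cases, $\int|u_n|^{\kappa-1}|T(u_n)|\le C\big(1+\int e_n\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $|u_n|^{\kappa-1}\le2^\kappa(|G_L(u_n)|^{\kappa-1}+L^{\kappa-1})$. Apply Lemma~\ref{poinc} to $G_L(u_n)$ with $s=m-1$ and $i=N$, and use $\fa_N|u_n|^{m-1}|\partial_Nu_n|^{p_N}\le|\Phi(u_n)|$.

(b) In Setting~A, apply Lemma~\ref{poinc} to $u_n$ with $s=m$. In Setting~B, use (a) with $D=\Omega$ and $L=k$.

(c) If (b) applies, take $\lambda=1$. Otherwise we are in Setting~A, and $\kappa=m$ or $\kappa=p_N$. Then use $\fa_0|u_n|^m\le2e_n$ or \eqref{P0}.
\end{proof}

\subsection{The estimate for $\rho<\kappa$}
Since $\B$ is bounded, $(P_1)$ gives $\langle\B u_n,u_n\rangle\le(1-\varepsilon)\langle\A u_n,u_n\rangle+C$. In Setting~B, $(P_3)$ gives $\langle\B u_n,T(u_n)\rangle\le(1-\varepsilon)\int e_n+C$. Testing \eqref{app} with $T(u_n)$ and using \eqref{lower}, we obtain in both settings
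\[
\varepsilon\int e_n\le C+\int\Psi(u_n)T(u_n)+\int(|f|+C_\Theta)|T(u_n)| .
\]
For every $\delta>0$,
\begin{equation}\label{data}
\int(|f|+C_\Theta)|T(u_n)|\le\delta\int e_n+C_\delta ,
\end{equation}
because $T$ is bounded in Setting~B, while $f=0$ and $\int|u_n|\le C\|u_n\|$ in Setting~A. Multiply the inequality in Lemma~\ref{young}(a) by $T(t)/t\in(0,1]$ and use Lemma~\ref{key}(c). This gives $\int\Psi(u_n)T(u_n)\le\delta\int e_n+C_\delta$ for every $\delta>0$. Taking $\delta=\varepsilon/4$, we conclude that $\int e_n\le C$.

\subsection{The estimate under the hypotheses of Theorem~\ref{thmC}}
Test \eqref{app} with $\omega T(u_n)$. By \eqref{lower},
\[
\int\omega\,e_n\le\int\omega\,\Psi(u_n)T(u_n)+R_n,
\]
where
\[
R_n=\lambda\int\omega|A_i(u_n)||T(u_n)|+\int\omega(|f|+C_\Theta)|T(u_n)|+|\langle\B u_n,\omega T(u_n)\rangle| .
\]
Lemma~\ref{young}(b) provides a constant $C_1$, independent of $\lambda$, such that
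\[
\Psi(u_n)T(u_n)\le\tfrac14e_n+C_1\big(1+|u_n|^{\kappa-1}|T(u_n)|\big).
\]
Fix $\lambda$ so large that $C_0C_1\lambda^{-p_i}\le1/4$. Lemma~\ref{key}(b) then gives $\frac12\int\omega\,e_n\le C+R_n$. It therefore suffices to show that $R_n\le\delta\int e_n+C_\delta$ for every $\delta>0$.

The strengthened growth condition and \eqref{P0} give $\int|A_i(u_n)|^{p_i'}\le C(1+E(u_n))$. Since $p_i<\kappa$ and $|T(t)|\le|t|$, Lemma~\ref{key}(c) gives $\int|T(u_n)|^{p_i}\le\delta'\int e_n+C_{\delta'}$ for every $\delta'>0$. Young's inequality thus handles the first term of $R_n$. The second is handled by \eqref{data}. For the third, use $(P_4)$ and the bound $E(\omega T(u_n))\le CE(u_n)$, which follows from \eqref{P0}. Hence $\int e_n\le C$.

\smallskip
In all cases, the bound on $\int e_n$, Lemma~\ref{key}(c) and Lemma~\ref{young}(b) imply part (a) of the proposition. We pass to a subsequence such that $u_n\rightharpoonup u$ in $W$ and $u_n\to u$ a.e. By Fatou's lemma, $u\in L^{\kappa-1}(\Omega)$.

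\subsection{Proof of \eqref{tail}}
In Setting~A, \eqref{tail} follows at once from \eqref{estA}. Consider Setting~B. By Lemma~\ref{young}(c),
\begin{equation}\label{ptw}
|\Psi(u_n)|\le\tfrac12|\Phi(u_n)|+C_2|u_n|^{\kappa-1}\quad\text{on }\{|u_n|\ge1\}.
\end{equation}
Fix $\lambda$ with $C_0C_2\lambda^{-p_N}\le1/4$. For $L\ge2$, put $\psi_L=T_1\circ G_{L-1}$ and $D_n=\{|u_n|>L-1\}$. Testing \eqref{app} with $\omega\psi_L(u_n)$ and using \eqref{ptw}, we get
\[
\frac12\int_{\{|u_n|>L\}}\omega|\Phi(u_n)|\le C_2\int_{D_n}\omega|u_n|^{\kappa-1}+r_{n,L},
\]
where
\[
r_{n,L}=\int_{D_n}\omega\big(\lambda|A_N(u_n)|+|f|+C_\Theta\big)+|\langle\B u_n,\omega\psi_L(u_n)\rangle| .
\]
By Lemma~\ref{key}(a) and the choice of $\lambda$,
\begin{equation}\label{t1}
\int_{\{|u_n|>L\}}|\Phi(u_n)|\le C\big(L^{\kappa-1}|D_n|+r_{n,L}\big),
\end{equation}
with $C$ independent of $n$ and $L$. Now $\limsup_n|D_n|\le|\{|u|\ge L-1\}|=o(L^{1-\kappa})$ as $L\to\infty$, since $u\in L^{\kappa-1}(\Omega)$. The sequence $A_N(u_n)$ is bounded in $L^{p_N'}(\Omega)$. By $(P_2)$, the last term of $r_{n,L}$ converges to $|\langle\B u,\omega\psi_L(u)\rangle|$ as $n\to\infty$, and $\omega\psi_L(u)\to0$ in $W$ as $L\to\infty$. So the right side of \eqref{t1} tends to $0$ in the iterated limit of \eqref{tail}. By Lemma~\ref{key}(a), so does $\int_{\{|u_n|>L\}}|u_n|^{\kappa-1}$. In view of \eqref{ptw}, this proves \eqref{tail}. \qed

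\section{Proof of Proposition~\ref{conv}}\label{s5}

Fix an integer $k\ge1$ and put $z_n=T_k(u_n)-T_k(u)$. Following \cite{BMP}, let $\varphi(t)=te^{\beta t^2}$ with $\beta=\phi(k)^2/(4\nu_0^2)$, so that
\begin{equation}\label{varphi}
\varphi'(t)-\frac{\phi(k)}{\nu_0}|\varphi(t)|\ge\frac12\quad\text{for all }t .
\end{equation}
The functions $\varphi(z_n)$ are uniformly bounded and tend to $0$ a.e. and weakly in $W$.

\smallskip
\textsc{Step 1.} \emph{We have $\limsup_n\int\Psi_n(u_n)\varphi(z_n)\le0$.}

Let $\tau=\min\{1,\theta_1,\dots,\theta_N\}$. On $\{|u_n|\le L\}$,
\[
\Psi_n(u_n)\varphi(z_n)\le C_L\sum_j|\partial_ju_n|^{q_j}|z_n|^\tau .
\]
This is clear in Case~1. In Case~2 only points with $z_n>0$ matter. There $z_n\le u_n$, so $u_n^{\theta_j-1}z_n\le u_n^{\theta_j-\tau}z_n^\tau$. The integral of the right side tends to $0$ by H\"older's inequality. The set $\{|u_n|>L\}$ is handled by \eqref{tail}.

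\smallskip
\textsc{Step 2.} Put $\bA_n=\bA(x,T_k(u_n),\nabla T_k(u_n))$ and $\widehat\bA_n=\bA(x,T_k(u_n),\nabla T_k(u))$. \emph{Then the non-negative functions $\mathcal D_n=(\bA_n-\widehat\bA_n)\cdot\nabla z_n$ tend to $0$ in $L^1(\Omega)$.}

Testing \eqref{app} with $\varphi(z_n)$ and using Step~1 and $(P_2)$, we obtain
\begin{equation}\label{c1}
\langle\A u_n,\varphi(z_n)\rangle+\int\Phi(u_n)\varphi(z_n)\le o(1).
\end{equation}
The $j$-th component of $\widehat\bA_n$ converges strongly in $L^{p_j'}(\Omega)$ by dominated convergence, and $\partial_jz_n\rightharpoonup0$ in $L^{p_j}(\Omega)$. Moreover, $\bA(u_n)=\bA_n$ on $\{|u_n|<k\}$, and
$\chi_{\{|u_n|\ge k\}}\partial_jz_n=-\chi_{\{|u_n|\ge k\}}\partial_jT_k(u)\to0$ strongly in $L^{p_j}(\Omega)$. Therefore
\[
\langle\A u_n,\varphi(z_n)\rangle=\int\mathcal D_n\,\varphi'(z_n)+o(1).
\]
On $\{|u_n|\ge k\}$ we have $\Phi(u_n)\varphi(z_n)\ge0$. On $\{|u_n|<k\}$,
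\[
|\Phi(u_n)|\le\phi(k)\Big(c(x)+\frac1{\nu_0}\big(\mathcal D_n+\widehat\bA_n\cdot\nabla z_n+\bA_n\cdot\nabla T_k(u)\big)\Big).
\]
After multiplication by $|\varphi(z_n)|$, every term on the right except $\mathcal D_n$ tends to $0$ in $L^1(\Omega)$. Hence \eqref{c1} and \eqref{varphi} give $\frac12\int\mathcal D_n\le o(1)$.

\smallskip
\textsc{Step 3.} Pass to a subsequence along which $\mathcal D_n\to0$ a.e. By \eqref{ellip} and Young's inequality, there is $F_k\in L^1(\Omega)$, independent of $n$, such that
\[
\frac{\nu_0}2\sum_j|\partial_jT_k(u_n)|^{p_j}\le\mathcal D_n+F_k .
\]
So $\nabla T_k(u_n)(x)$ is bounded for a.e. $x$. By strict monotonicity, its only cluster point is $\nabla T_k(u)(x)$. The same inequality gives equi-integrability, so $T_k(u_n)\to T_k(u)$ in $W$. A diagonal argument in $k$ finishes the proof. \qed

\section{A sweeping lemma}\label{s6}

The next lemma needs no regularity of $u$ and no strong maximum principle.

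\begin{lemma}\label{sweep}
Let $H:[0,\infty)\times\R^N\to\R$ be continuous, with $|H(t,\xi)|\le C_L(1+\sum_j|\xi_j|^{p_j})$ for $t\le L$ and each $L>0$. Let $w_s$, $s_0\le s\le s_1$, be non-negative, uniformly Lipschitz functions with compact support in $\Omega$. Assume that $s\mapsto w_s$ is continuous in the uniform norm and that $w_{s_0}=0$. Let $0\le u\in W$ satisfy
\begin{equation}\label{sw}
\langle\A_0w_s,v\rangle+\int\big(H(w_s,\nabla w_s)+1\big)v\le\langle\A_0u,v\rangle+\int H(u,\nabla u)\,v
\end{equation}
for every $s$ and every $0\le v\in W\cap L^\infty(\Omega)$ that vanishes a.e. outside $\{u<w_s\}$. Then $u\ge w_{s_1}$ a.e.
\end{lemma}

\begin{proof}
Let $L$ be a bound for all $w_s$ and $|\nabla w_s|$, and put
\[
\mathcal M(\xi,\xi')=\sum_j\big(|\xi_j|^{p_j-2}\xi_j-|\xi_j'|^{p_j-2}\xi_j'\big)(\xi_j-\xi_j').
\]
There are $\delta,\lambda>0$ such that
\begin{equation}\label{H}
H(t,\xi)-H(t',\xi')\le1+\lambda\mathcal M(\xi,\xi')\quad\text{if }t,t'\in[0,L],\ |t-t'|\le\delta,\ |\xi'|\le L,\ \xi\in\R^N .
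\end{equation}
Indeed, by uniform continuity we can choose $\delta$ so that the left side is at most $1$ when $|\xi-\xi'|\le\delta$. On the set where $|\xi-\xi'|\ge\delta$, the quotient $\mathcal M/(1+\sum_j|\xi_j|^{p_j})$ is continuous and positive, and it tends to $1$ uniformly as $|\xi|\to\infty$. It thus has a positive lower bound there, and this determines $\lambda$.

Suppose that $u\ge w_{s'}$ and $\|w_s-w_{s'}\|_\infty\le\delta$. Then $z=(w_s-u)^+\in W$ satisfies $0\le z\le\delta$. Take $v=e^{\lambda z}-1$ in \eqref{sw} and use \eqref{H}. With $\mathcal M=\mathcal M(\nabla u,\nabla w_s)$, we get
\[
\lambda\int_{\{z>0\}}\mathcal M\,e^{\lambda z}\le\lambda\int_{\{z>0\}}\mathcal M\,(e^{\lambda z}-1).
\]
Hence $\mathcal M=0$ a.e. on $\{z>0\}$. So $\nabla z=0$, and $u\ge w_s$. Starting from $s_0$, we reach $s_1$ in finitely many steps.
\end{proof}

To deal with the singularity of $\Psi$, we use $\widetilde\Psi(t,\xi)=\min\{1,t\}\Psi(t,\xi)$ for $t\ge0$. This function is continuous, $0\le\widetilde\Psi\le\Psi$, and $\widetilde\Psi=\Psi$ for $t\ge1$.

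In Sections~\ref{s7} and~\ref{s8}, $w_s$ is the positive part, extended by zero, of a Lipschitz function $w$ on a closed cube $\overline Q\subset\Omega$ with $w<0$ on $\partial Q$. The test functions in \eqref{sw} then have compact support in $Q$, and
\[
\langle\A_0w_s,v\rangle=\sum_l\int_QF_l\,\partial_lv,\qquad F_l:=|\partial_lw|^{p_l-2}\partial_lw .
\]
So it suffices to estimate the distributions $-\partial_lF_l$. Their absolutely continuous parts matter only on $\{w>0\}$.

We first give the two examples at $\rho=\kappa$. In both, $\A=\A_0$, $\Phi=\Phi_0$ and $\Theta=0$.

\begin{ex}\label{ex1}
Let $N\ge3$, $m=2$, and $p_j=\theta_j=2$, $q_j=\fa_j=0$ for $1\le j\le N$. Then $\rho=\kappa=2$, and \eqref{model} with $f=0$ reads $-\Delta u=(N-\fa_0)u+h$. Suppose that $N-\fa_0$ is the first Dirichlet eigenvalue of $\Omega$ and that $h$ is a first eigenfunction. Testing with $h$ shows that there is no solution. Thus Theorem~\ref{thmA} fails at $\rho=\kappa$, and the hypothesis $\kappa=m+p_i$ cannot be dropped from Theorem~\ref{thmC}.
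\end{ex}

\begin{ex}\label{ex2}
Let $N=3$, $m=2$, and $p_j=2$, $\theta_j=4$, $q_j=0$, $\fa_j=a>0$ for $1\le j\le3$. Then $\rho=\kappa=4$. Put
\[
\B u=\frac3{|\Omega|}\int(u^+)^3-3(u^+)^3 .
\]
Since $4<p^*=6$, $\B$ is bounded and satisfies $(P_2)$. It satisfies \eqref{sign} with $g_w=3w^3$. Chebyshev's integral inequality gives $\langle\B u,u\rangle\le0$ and $\langle\B u,T_k(u)\rangle\le0$, so $(P_1)$ and $(P_3)$ hold. If $f$ is a positive constant and $u\ge0$ is a solution, then
\[
-\Delta u+\Phi_0(u)=\Lambda:=f+\frac3{|\Omega|}\int u^3 .
\]
Fix $0\le\psi\in C_c^\infty(\Omega)$ with $\int\psi^3=|\Omega|$. For $0\le s\le\Lambda^{1/3}$,
\[
-\Delta(s\psi)+\Phi_0(s\psi)+1\le C\Lambda^{1/3}+Ca\Lambda+1,
\]
where $C$ depends only on $\psi$ and $\fa_0$. The right side is at most $\Lambda$ if $a$ is small and $f$ is large. Lemma~\ref{sweep} then gives $\int u^3\ge\Lambda|\Omega|$, contradicting the definition of $\Lambda$. Thus Theorem~\ref{thmB} fails at $\rho=\kappa$, and $(P_4)$ cannot be replaced by $(P_1)$ and $(P_3)$ in Theorem~\ref{thmC}.
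\end{ex}

\section{Proof of Theorem~\ref{thm-model}(ii)}\label{s7}

After a translation, $Q=(-R,R)^N$ satisfies $\overline Q\subset\Omega$ for some $R\le1$. By hypothesis, there are $P>p_N$ and $\tau>0$ such that
\begin{equation}\label{gap}
\theta_l-P(1-q_l/p_l)\ge m+\tau
\end{equation}
either for all $l$, or for one index $l=j$ with $q_j=0$. In this section, constants do not depend on the parameter $k\ge0$ introduced below.

\subsection{One-dimensional profiles}
Let $\Lambda\ge1$ and
\[
Y(t)=Y_k(t)=\Lambda\min\big\{e^{k-t},\ \max\{1,t\}^P\big\}.
\]
For $t\le t'\le k$ we have
\begin{equation}\label{Y}
1\le Y(t)\le\Lambda\max\{1,t\}^P,\qquad e^{-(t'-t)}\le\frac{Y(t')}{Y(t)}\le(1+t'-t)^P .
\end{equation}
In particular, $(\log Y)'\ge-1$. For $1\le l\le N$, let $U_l:[0,\infty)\to(-\infty,k]$ solve
\[
U_l'=-Y(U_l)^{1/p_l},\qquad U_l(0)=k .
\]
Since $P>p_l$,
\[
\int_0^kY(t)^{-1/p_l}\,dt\le\Lambda^{-1/p_l}\Big(p_l+1+\frac{p_l}{P-p_l}\Big).
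\]
We fix $\Lambda$ so large that the right side is less than $R^2$ for every $l$. Then $U_l(y)<0$ for $y\ge R^2$. Also, $Y\le e\Lambda$ on $[k-1,k]$, and so
\begin{equation}\label{top}
U_l(y)\ge k-1\quad\text{and}\quad Y(U_l(y))\le e\Lambda\qquad\text{for }0\le y\le y_0:=(e\Lambda)^{-1}.
\end{equation}

\subsection{The subsolutions}
Choose $\sigma\in(0,1)$ such that
\begin{equation}\label{sigma}
\sigma(p_1-1)\le\tfrac12,\qquad \sigma p_N(m-1+P)/\tau\le\tfrac12 .
\end{equation}
On $\overline Q$ define
\[
y_l=U_l(|x_l|^{1+\sigma}),\qquad w=w^{(k)}=-\log\sum_{l=1}^Ne^{-y_l},\qquad \pi_l=e^{w-y_l}.
\]
Then $\sum_l\pi_l=1$ and $\min_ly_l-\log N\le w\le\min_ly_l$. In particular, $w<0$ on $\partial Q$, and $w^{(0)}\le0$ in $Q$. For $k$ in a bounded interval, the functions $w^{(k)}$ are uniformly Lipschitz and depend continuously on $k$. We have
\begin{equation}\label{grad}
\partial_lw=-(1+\sigma)\sgn(x_l)\,|x_l|^\sigma\,\pi_l\,Y(y_l)^{1/p_l}.
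\end{equation}
By \eqref{Y},
\begin{equation}\label{piY}
\pi_l^{p_l-1}Y(y_l)\le e^{-(p_l-1)(y_l-w)}(1+y_l-w)^P\,Y(w)\le CY(w).
\end{equation}
Hence $|\partial_lw|^{p_l}\le CY(w)$ for every $l$.

Next we estimate the diffusion. We have
\[
F_l=-(1+\sigma)^{p_l-1}\sgn(x_l)|x_l|^{\sigma(p_l-1)}B_l,\qquad B_l:=\pi_l^{p_l-1}Y(y_l)^{1/p_l'} .
\]
The function $B_l$ is Lipschitz, so $F_l\in W^{1,1}(Q)$. By symmetry, consider $x_l>0$. There
\[
\partial_l\log B_l=\Big((p_l-1)(1-\pi_l)-\frac{(\log Y)'(y_l)}{p_l'}\Big)|\partial_ly_l|\le CY(y_l)^{1/p_l}.
\]
Thus $\partial_lB_l\le CY(w)$ by \eqref{piY}. If $x_l\le y_0$, then $B_l\le C$ by \eqref{top}. If $x_l>y_0$, then $x_l^{\sigma(p_l-1)-1}B_l\le CY(w)$, by \eqref{piY} and $Y\ge1$. With $\varsigma=1-\sigma(p_1-1)\in[\frac12,1)$, it follows that
\[
-\partial_lF_l\le CY(w)+C|x_l|^{-\varsigma}.
\]
Consequently, a.e. on $\{w>0\}$,
\begin{equation}\label{up}
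-\sum_l\partial_lF_l+\Phi_0(w)+1\le C(1+w)^{m-1}Y(w)+C\sum_l|x_l|^{-\varsigma}.
\end{equation}

Let $d(x)=\min_l|x_l|\le1$. We claim that
\begin{equation}\label{down}
\widetilde\Psi(w)\ge C^{-1}d^{\sigma p_N}w^{m-1+\tau}\,Y(w)\quad\text{on }\{w\ge1\}.
\end{equation}
Suppose first that \eqref{gap} holds for all $l$. At a given point choose $i$ with $\pi_i\ge1/N$. Then $y_i\le w+\log N$, so $Y(y_i)\ge Y(w)/N$ by \eqref{Y}. From \eqref{grad} and $Y(w)\le\Lambda w^P$, we get
\[
w^{\theta_i-1}|\partial_iw|^{q_i}\ge C^{-1}d^{\sigma q_i}w^{\theta_i-1}Y(w)^{q_i/p_i}\ge C^{-1}d^{\sigma p_N}w^{\theta_i-1-P(1-q_i/p_i)}\,Y(w).
\]
This gives \eqref{down}. If instead \eqref{gap} holds for an index $j$ with $q_j=0$, then $\widetilde\Psi(w)\ge w^{\theta_j-1}\ge\Lambda^{-1}w^{m-1+\tau}Y(w)$, and \eqref{down} holds again.

By \eqref{down}, the first term on the right of \eqref{up} can exceed $\widetilde\Psi(w)$ only where $w\le Cd^{-\sigma p_N/\tau}$. At such points that term is at most $C(1+w)^{m-1+P}\le Cd^{-1/2}$, by \eqref{sigma}. So there is a constant $C_3$, independent of $k$, such that
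\begin{equation}\label{sub1}
-\sum_l\partial_lF_l+\Phi_0(w)-\widetilde\Psi(w)+1\le f:=C_3\sum_l|x_l|^{-\varsigma}\quad\text{a.e. on }\{w>0\}.
\end{equation}

\subsection{Conclusion}
The function $f$ is integrable on $\Omega$. It also belongs to $W'$, because $|x_l|^{-\varsigma}$ is the $x_l$-derivative of a function bounded on $\Omega$. Suppose that $u\ge0$ solves \eqref{model} with this $f$ and $h=0$. By \eqref{sub1} and $\widetilde\Psi\le\Psi$, Lemma~\ref{sweep} applies with $H=\Phi_0-\widetilde\Psi$ to the family $(w^{(k)})^+$, on every bounded interval $[0,k_1]$. With \eqref{top}, it gives
\[
u\ge k-1-\log N\quad\text{a.e. on }Q\cap[-y_0,y_0]^N,\ \text{ for every }k .
\]
This is impossible. \qed

\section{Proof of Theorem~\ref{thmD}}\label{s8}

After a translation, $Q=(-2R,2R)^N$ satisfies $\overline Q\subset\Omega$ for some $R\le1/2$. Let $\mu$ be the surface measure on the hyperplane $\{x_j=0\}$. Extending functions by zero outside $\Omega$, we have
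\[
\langle\mu,v\rangle=\int_{\{x_j=0\}}v\,d\mathcal H^{N-1}=\int_{\{x_j<0\}}\partial_jv\,dx\qquad(v\in W).
\]
So $\mu$ is a non-negative element of $W'$, and $|\langle\mu,v\rangle|\le C\|\partial_jv\|_{L^{p_j}(\Omega)}$.

Put $\alpha_0=(\kappa-m_j)/p_j$. Then $\alpha_0\ge1$, and the hypothesis $\rho_j>\kappa$ says that
\[
2\tau:=\theta_j+q_j\alpha_0-\kappa>0 .
\]
Let $b_0=(p_j-1)/2$, and fix $\sigma\in(0,1)$ such that
\begin{equation}\label{sig2}
\sigma p_N\le\tau,\qquad \sigma\Big(1+\frac{(1+q_j)(\kappa-1+\tau)}{\tau}\Big)\le b_0 .
\end{equation}
Define
\[
\alpha=\alpha_0+\frac\sigma2,\qquad \gamma=\frac1{\alpha-1},\qquad b=(\alpha-\sigma)(p_j-1).
\]
Then
\begin{equation}\label{b}
0<b<(\kappa-m_j)/p_j' .
\end{equation}
Finally, fix $\beta\ge2$ with $\beta\gamma\sigma\ge1$ and $(\beta-1)(p_1-1)>1$, and put $M=R^{-\beta\gamma}\ge1$.

\subsection{The subsolutions}
For $1\le s\le K$ define, on $\overline Q$,
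\[
\zeta=s^{-1/\gamma}+K^{-\sigma}|x_j|+x_j^2+\sum_{l\ne j}\big((|x_l|-R)^+\big)^\beta,\qquad V=\zeta^{-\gamma},\qquad w=V-M,
\]
and put $w_s=w^+$. We have $V\le s\le K$ in $Q$ and $V<M$ on $\partial Q$. In particular, $w_1=0$. For fixed $K$, the family $w_s$ is uniformly Lipschitz and continuous in $s$.

\begin{lemma}\label{sub2}
There is a constant $C_4$, independent of $s$ and $K$, such that
\[
\langle\A_0w_s,v\rangle+\int\big(\Phi_0(w_s)+w_s^{\kappa-1}-\widetilde\Psi(w_s)+1\big)v\le C_4\Big(K^b\langle\mu,v\rangle+K^{b_0}\int v\Big)
\]
for every $0\le v\in W\cap L^\infty(\Omega)$ that vanishes a.e. on $\{w_s=0\}$.
\end{lemma}

\begin{proof}
The pointwise estimates below are made on $\{w>0\}$, where $V\ge1$.

Let $l\ne j$ and $y=(|x_l|-R)^+$, so that $y\le\zeta^{1/\beta}$. Then
\[
|\partial_lV|=\gamma\beta\,\zeta^{-\gamma-1}y^{\beta-1}\le C\zeta^{-\gamma-1/\beta}\le CV^{1+\sigma}.
\]
The flux $F_l=-C\sgn(x_l)\,\zeta^{-(\gamma+1)(p_l-1)}y^{(\beta-1)(p_l-1)}$ is Lipschitz. Differentiating the power of $\zeta$ contributes a non-positive term to $-\partial_lF_l$. Hence
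\[
-\partial_lF_l\le C\zeta^{-(\gamma+1)(p_l-1)}y^{(\beta-1)(p_l-1)-1}\le C\zeta^{-\gamma(p_l-1)-p_l/\beta}\le CV^{p_l-1+\sigma p_l}.
\]

In the direction $j$ we have $|\partial_jV|=\gamma V^\alpha(K^{-\sigma}+2|x_j|)$. Therefore
\begin{equation}\label{dj}
\gamma K^{-\sigma}V^\alpha\le|\partial_jV|\le3\gamma V^\alpha .
\end{equation}
Also $F_j=-\sgn(x_j)B$, where $B=|\partial_jV|^{p_j-1}$ extends to a Lipschitz function on $\overline Q$. So
\[
-\partial_jF_j=2B\,\mu+\sgn(x_j)\,\partial_jB .
\]
On $\{x_j=0\}$ we have $B\le CK^{(\alpha-\sigma)(p_j-1)}=CK^b$. Since $V$ decreases in $|x_j|$,
\[
\sgn(x_j)\,\partial_jB\le CV^{\alpha(p_j-1)}(K^{-\sigma}+2|x_j|)^{p_j-2}\le CK^\sigma V^{\alpha p_j-1}.
\]

Now recall that $m\le\kappa$, that $m_l+p_l\le\kappa$ for all $l$, and that $m_j+\alpha p_j=\kappa+\sigma p_j/2$. By the first condition in \eqref{sig2}, the sum of $\Phi_0(w)+w^{\kappa-1}+1$ and the absolutely continuous part of $-\sum_l\partial_lF_l$ is at most $CK^\sigma V^{\kappa-1+\tau}$.

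Where $V\ge2M$ we have $1\le V/2\le w\le V$. There \eqref{dj} gives
\[
\widetilde\Psi(w)\ge w^{\theta_j-1}|\partial_jV|^{q_j}\ge C^{-1}K^{-\sigma q_j}V^{\kappa-1+2\tau}.
\]
Hence $CK^\sigma V^{\kappa-1+\tau}$ can exceed $\widetilde\Psi(w)$ only where $V\le CK^{\sigma(1+q_j)/\tau}$. At such points it is at most $CK^{b_0}$, by the second condition in \eqref{sig2}. This proves the lemma.
\end{proof}

\subsection{The operator $\B$}
Let $\iota=0$ if $\kappa-m_j\le p_N$, and $\iota=1$ otherwise. Since $\kappa\le m+p_N$, we have $\iota=0$ whenever $\fa_j>0$ or $\kappa=p_N$. For $u\in W$ define
\[
K(u)=M+1+(2R)^{1-N}|\langle\mu,u\rangle|
\]
and
\[
\B u=C_4\big(K(u)^b\mu+K(u)^{b_0}\big)-\iota\,|T_{K(u)}(u)|^{\kappa-2}\,T_{K(u)}(u).
\]
This operator is bounded. It satisfies $(P_2)$, because $K$ is weakly continuous and $W$ embeds compactly in $L^1(\Omega)$. It satisfies \eqref{sign} with $g_w=\iota\,T_{K(w)}(w)^{\kappa-1}$.

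To check coercivity we need a trace inequality. Let $\Sigma$ be a ball of the hyperplane $\{x_j=0\}$ that contains $\overline\Omega\cap\{x_j=0\}$. Its area $|\Sigma|$ is at least $(2R)^{N-1}$. For $r,K>0$ consider the convex function $\Gamma(t)=\int_0^tT_K(y)^{r/p_j'}\,dy$, $t\ge0$. For $v\in W$, Jensen's and Young's inequalities give
\[
|\Sigma|\,\Gamma\Big(\frac{|\langle\mu,v\rangle|}{|\Sigma|}\Big)\le\int_\Sigma\Gamma(|v|)\,d\mathcal H^{N-1}\le\int\Gamma'(|v|)\,|\partial_jv|\le\int|T_K(v)|^r+E(v).
\]
Take $K=K(v)$, which is at least $|\langle\mu,v\rangle|/|\Sigma|$. We obtain
\begin{equation}\label{trace}
|\langle\mu,v\rangle|^{1+r/p_j'}\le C\Big(\int|T_{K(v)}(v)|^r+E(v)\Big),
\end{equation}
with $C$ independent of $v$. Moreover, since $b_0+1<p_j$, \eqref{P0} shows that for every $\delta>0$,
\begin{equation}\label{b0}
K(u)^{b_0}\int|v|\le C\big(1+\|\partial_ju\|_{L^{p_j}}\big)^{b_0}\|\partial_jv\|_{L^{p_j}}\le\delta\big(E(u)+E(v)\big)+C_\delta .
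\end{equation}

Let $\iota=0$. By \eqref{trace} with $r=p_N$ and \eqref{P0}, we have $|\langle\mu,v\rangle|^{1+p_N/p_j'}\le CE(v)$. By \eqref{b}, $b<p_N/p_j'$. Young's inequality therefore gives $K(u)^b|\langle\mu,v\rangle|\le\delta(E(u)+E(v))+C_\delta$. Together with \eqref{b0}, this is $(P_4)$. This proves (iii).

Let $\iota=1$. By \eqref{trace} with $r=\kappa$, \eqref{b} and \eqref{b0}, for every $\delta\in(0,1)$,
\[
\langle\B u,u\rangle\le\delta\Big(E(u)+\int|T_{K(u)}(u)|^\kappa\Big)+C_\delta-\int|T_{K(u)}(u)|^\kappa\le\delta E(u)+C_\delta .
\]
Thus, in both cases, $(P_1)$ holds for every $\varepsilon\in(0,1)$.

\subsection{Conclusion}
Let $f\ge0$, and suppose that $u\ge0$ solves \eqref{eq} with $\Phi=\Phi_0$. Put $K=K(u)$ and
\[
H(t,\xi)=\Phi_0(t,\xi)+\iota\,T_K(t)^{\kappa-1}-\widetilde\Psi(t,\xi).
\]
For $0\le v\in W\cap L^\infty(\Omega)$, the equation gives
\[
\langle\A_0u,v\rangle+\int H(u,\nabla u)\,v\ge C_4\Big(K^b\langle\mu,v\rangle+K^{b_0}\int v\Big).
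\]
By Lemmas~\ref{sub2} and~\ref{sweep}, $u\ge w_K$. But $w_K=K-M$ on the set where $x_j=0$ and $|x_l|\le R$ for $l\ne j$. Therefore
\[
\langle\mu,u\rangle\ge\langle\mu,w_K\rangle\ge(2R)^{N-1}(K-M)>|\langle\mu,u\rangle|,
\]
a contradiction. This proves (i).

For (ii), let $u$ be any solution with the modified $\Phi$, and test with $-T_1(u^-)$. On $\{u<0\}$ we have $\Phi(u)-\Psi(u)=\Phi_0(u)\le0$. The definition of $\B$ gives $\langle\B u,T_1(u^-)\rangle\ge0$. Hence $E(T_1(u^-))\le0$, so $u\ge0$. Then $\Phi(u)=\Phi_0(u)$, and (i) applies. \qed

\appendix
\section{}

The first lemma is a weighted form of the one-directional Poincar\'e inequality used in \cite{FGK}.

\begin{lemma}\label{poinc}
Let $1\le i\le N$, $s\ge0$, $\lambda>0$ and $\omega=e^{\lambda x_i}$. For every $u\in W$,
\[
\int\omega|u|^{s+p_i}\le\Big(\frac{s+p_i}{\lambda}\Big)^{p_i}\int\omega|u|^s|\partial_iu|^{p_i}.
\]
In particular,
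\begin{equation}\label{P0}
\int|u|^{p_i}\le C\int|\partial_iu|^{p_i}.
\end{equation}
\end{lemma}

\begin{proof}
By truncation and monotone convergence, we may assume that $u$ is bounded. Then $\int\partial_i(\omega|u|^{s+p_i})=0$, and H\"older's inequality gives
\[
\lambda\int\omega|u|^{s+p_i}\le(s+p_i)\Big(\int\omega|u|^{s+p_i}\Big)^{1/p_i'}\Big(\int\omega|u|^s|\partial_iu|^{p_i}\Big)^{1/p_i}.
\]
This is the first inequality. For \eqref{P0}, take $s=0$ and $\lambda=1$.
\end{proof}

\begin{lemma}\label{young}
For every $\delta>0$ there is $C_\delta$ such that the following hold for all $(t,\xi)\in\R\times\R^N$.
\begin{enumerate}
\item[(a)] If $\rho<\kappa$, then $t\Psi(t,\xi)\le\delta\big(\sum_j|\xi_j|^{p_j}+t\Phi_0(t,\xi)+|t|^\kappa\big)+C_\delta$.
\item[(b)] If $\rho\le\kappa$, then $t\Psi(t,\xi)\le\delta\big(\sum_j|\xi_j|^{p_j}+t\Phi_0(t,\xi)\big)+C_\delta(1+|t|^\kappa)$.
\item[(c)] If $\rho\le\kappa$, all $\fa_j>0$ and $|t|\ge1$, then $|\Psi(t,\xi)|\le\delta|\Phi_0(t,\xi)|+C_\delta|t|^{\kappa-1}$.
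\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta'>0$. For $|t|\le1$ we have $|t|^{\theta_j}|\xi_j|^{q_j}\le\delta'|\xi_j|^{p_j}+C_{\delta'}$. For $|t|\ge1$, the definition of $\rho_j$ gives
\[
|t|^{\theta_j}|\xi_j|^{q_j}=\big(|t|^{m_j}|\xi_j|^{p_j}\big)^{q_j/p_j}\big(|t|^{\rho_j}\big)^{1-q_j/p_j}\le\delta'|t|^{m_j}|\xi_j|^{p_j}+C_{\delta'}|t|^{\rho}.
\]
The term $|t|^{m_j}|\xi_j|^{p_j}$ equals $|\xi_j|^{p_j}$ if $\fa_j=0$, and it is at most $t\Phi_0(t,\xi)/\fa_j$ otherwise. Summing over $j$ and choosing $\delta'$ small gives (b) and (c). For (a), use also that $C_{\delta'}|t|^\rho\le\delta|t|^\kappa+C$ for $|t|\ge1$.
\end{proof}

\end{document}
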